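# Zero-cycles on the moduli spaces of 't Hooft instanton bundles on $\mathbb P^{2n+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of 't Hooft instanton bundles of charge $k\ge3$ on $\mathbb P^{2n+1}$ is known to be stably rational if $16\nmid\gcd(n,k)$. We treat the excluded values. The main result is that its smooth projective models are universally $\mathrm{CH}_0$-trivial whenever $32\nmid\gcd(n,k)$. For arbitrary $n$ and $k$, we bound the torsion of zero-cycles and show that the unramified cohomology vanishes in degrees $1,\dots,\max(6,e+1)$, where $2^e$ is the $2$-part of $\gcd(n,k)$. On the way, we prove that an algebra of degree $q$ and exponent $2$ over a field containing $\mathbb C$ is Brauer equivalent, after an extension of odd degree, to a product of $q/2$ quaternion algebras.

## 1. Introduction

Instanton bundles on $\mathbb P^{2n+1}$ are the algebraic counterparts of self-dual Yang–Mills fields on quaternionic projective space. Among the few explicit families for $n\ge2$ are the 't Hooft bundles of Ottaviani [Ot]. Their moduli space $\mathrm{HI}(n,k)$ was constructed by Costa, Hoffmann, Miró-Roig and Schmitt [CHMS].

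Let $k\ge3$, and let $2^e$ be the largest power of $2$ dividing $n$ and $k$. According to [CHMS], $\mathrm{HI}(n,k)$ is stably birational to the quotient of the space of pairs of symmetric matrices by $\mathrm{PO}_{2^e}$. By results of Saltman [Sa] and Beneish [Be], it is rational for $e\le1$ and stably rational for $e\le3$. This bound dates from 2005, and the same bound appears in the recent work of Ríos Ortiz on self-associated point sets ([RO], Theorem B). For $e\ge4$, the unramified cohomology is known to vanish in degrees $2$ and $3$, by general theorems of Bogomolov [Bo] and Merkurjev [Me].

Our first main result concerns $e=4$. We show that a smooth projective model of $\mathrm{HI}(n,k)$ is universally $\mathrm{CH}_0$-trivial, and that any two of its points over any field become R-equivalent after an extension of odd degree. Our second main result covers all $e\ge5$: zero-cycles of degree zero are universally killed by $2^{e-4}$, and the unramified cohomology vanishes in degrees $1,\dots,e+1$ (Theorem 5.1 and Corollary 5.2). These properties are weaker than stable rationality. We do not decide stable rationality for $e\ge4$, nor universal $\mathrm{CH}_0$-triviality for $e\ge5$.

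The proofs concern presentations of a Brauer class of order $2$ as a sum of quaternion classes. We show that $q/2$ summands suffice for an algebra of degree $q$, after an extension of odd degree (Theorem 4.4). For $q=4$ and $q=8$, this holds without any extension, by Albert and Tignol [Ti]. In characteristic $2$, Florence [Fl] obtained the bound $q-1$ by a different method.

We move a presentation along towers of $\mathbb P^1$-bundles and compute intersection numbers modulo $2$, discarding subvarieties without points of odd degree. Such towers come from Rost's work on the chain lemma [Ro], and this way of counting underlies Vishik's isotropic Chow groups [Vi]. The numbers are governed by divided differences, as in the generalized invariants of Kac and Peterson [KP]. We show that they are nonzero in very high dimension. This forces a map to a twisted Grassmannian to meet a point with nontrivial stabilizer, and such a point simplifies the presentation.

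The paper is organized as follows. Section 2 translates the problem into one about Brauer classes. Section 3 contains the estimate for divided differences. Section 4 applies it to presentations. In Section 5, we return to the moduli space.

### Notation

All fields contain $\mathbb C$, except for the coefficient field $\mathbb F_2$. We write $H^j(K)=H^j(K,\mathbb Z/2)$, so that $H^1(K)=K^*/K^{*2}$ and $H^2(K)$ is the $2$-torsion of the Brauer group. The quaternion class $(a,b)$ satisfies $(a,a)=0$. The *length* $\operatorname{len}(\alpha)$ of $\alpha\in H^2(K)$ is the least number of quaternion classes with sum $\alpha$. It is finite by Merkurjev's theorem.

A field is *2-special* if the degrees of all its finite extensions are powers of $2$. These extensions are then towers of quadratic ones. Every field has a 2-special extension which is a union of extensions of odd degree, its *2-special closure*. Two $K$-points of a projective variety are *R-equivalent* if they are joined by a chain of $K$-morphisms from $\mathbb P^1$. The symbol $\mathbb P(-)$ denotes the space of lines.

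## 2. 't Hooft bundles and algebras of exponent two

A 't Hooft bundle of charge $k$ is the cohomology of a symplectic monad
$$\mathcal O(-1)^{\oplus k}\to\mathcal O^{\oplus(2n+2k)}\to\mathcal O(1)^{\oplus k}$$
on $\mathbb P^{2n+1}$ whose second map is $a\cdot(D|D')$. Here, $a$ is a scalar $k\times(n+k)$-matrix, and $D,D'$ are diagonal matrices of linear forms. Fix $n\ge1$ and $k\ge3$, and let $m=2^e$ be the $2$-part of $\gcd(n,k)$. Denote by $\operatorname{Sym}_m$ the space of symmetric $m\times m$-matrices.

**Theorem 2.1** ([CHMS], Theorem 4.9). *The space $\mathrm{HI}(n,k)$ is birational to the product of an affine space and $\operatorname{Sym}_m^2/\mathrm{PO}_m$, where $\mathrm{PO}_m$ acts generically freely by simultaneous conjugation.*

Let $G=\mathrm{GL}_m/\mu_2$ act on $W=\operatorname{Sym}_m^3$ by simultaneous congruence. Normalizing the first matrix to the identity shows that $W/G$ is birational to $\operatorname{Sym}_m^2/\mathrm{PO}_m$. Choose a dense open subset $W^0\subset W$ which is a $G$-torsor over a variety $X^0$, and a smooth projective compactification $X$ of $X^0$. Then $X$ is stably birational to $\mathrm{HI}(n,k)$.

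Via $G\to\mathrm{PGL}_m$, a point $p\in X^0(K)$ defines a central simple algebra of degree $m$. We call its Brauer class the *class of $p$*.

**Proposition 2.2.** *Let $K$ be a field.*

i) *The classes of the points of $X^0(K)$ are the $\alpha\in H^2(K)$ whose index divides $m$. All points with class $\alpha$ lie in one R-equivalence class $R(\alpha)\subset X(K)$.*

ii) *If the index of $\alpha$ over $K(\sqrt u)$ divides $m/2$, then $R(\alpha+(u,c))=R(\alpha)$ for all $c\in K^*$.*

iii) *If $\operatorname{len}(\alpha)\le e$, then $R(\alpha)=R(0)$.*

*Proof.* Let $\Lambda$ be $K$ or the semilocal ring of $\mathbb A^1_K$ at two rational points $t_0\ne t_1$. The connecting map of the central extension
$$1\to\mathbb G_m/\mu_2\to G\to\mathrm{PGL}_m\to1$$
sends an Azumaya algebra to twice its Brauer class. Since $\operatorname{Pic}\Lambda=0$, the isomorphism classes of $G$-torsors over $\Lambda$ correspond to those of Azumaya algebras of degree $m$ whose class is killed by $2$.

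The twist of $W$ by such a torsor is a free $\Lambda$-module. The morphisms $\operatorname{Spec}\Lambda\to X^0$ inducing the torsor are given by the elements of this module which lie in the twist of $W^0$ at every closed point. As $K$ is infinite, such elements exist for $\Lambda=K$. This proves the first assertion of i).

Now let $\Lambda$ be the semilocal ring, and let $\beta\in\operatorname{Br}\Lambda$ be a class killed by $2$ whose index over $K(t)$ divides $m$. Since $\Lambda$ is a principal ideal domain, $\beta$ is represented by an Azumaya algebra of degree $m$. Let $p_0,p_1\in X^0(K)$ have the classes $\beta(t_0),\beta(t_1)$. The Chinese remainder theorem, applied to the twist of $W$, gives a morphism $\operatorname{Spec}\Lambda\to X^0$ through $p_0$ and $p_1$. So these points are R-equivalent.

Taking $\beta$ constant finishes i). For ii), we may assume $c\neq1$, and we take $\beta=\alpha+(u,t)$, $t_0=1$, $t_1=c$. For iii), write $\alpha=\alpha'+(u,c)$ with $\operatorname{len}(\alpha')<\operatorname{len}(\alpha)$. The index of $\alpha$ over $K(\sqrt u)$ divides $2^{e-1}$, so ii) and induction apply. ∎

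Part ii) calls for quadratic subfields. The next lemma adapts the arguments of Racine in degree $4$ and Rowen [Row] in degree $8$; compare also [Ba], Section 7.

**Lemma 2.3.** *Let $A$ be a central division algebra of exponent $2$ and degree $q$ over a 2-special field $K$. Then $A$ contains a multiquadratic extension of $K$ of degree $\min(q,8)$.*

*Proof.* Every subfield of $A$ strictly containing $K$ contains a quadratic extension of $K$.

Let $F\subset A$ be multiquadratic, and let $z\notin F$ commute with $F$. Suppose that $\operatorname{Gal}(F/K)$ is generated by restrictions of automorphisms or anti-automorphisms of $A$ which fix $z$. Then the minimal polynomial of $z$ over $F$ has coefficients in $K$, so $F(z)=F\otimes_KK(z)$. Adjoining a quadratic subfield of $K(z)$ doubles the degree of $F$. We will find such a $z$ using the fact that each element of $\operatorname{Gal}(F/K)$ extends to a $K$-linear involution of $A$ ([KMRT], Theorems 3.1 and 4.14).

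Let $q\ge4$ and $F=K(\sqrt{u_1})$. Let the involution $\tau$ extend the nontrivial automorphism of $F$. The centralizer $B\neq F$ of $F$ equals $B^\tau\oplus\sqrt{u_1}B^\tau$, so we can take $z\in B^\tau\setminus F$.

Let $q\ge8$ and $F=K(\sqrt{u_1},\sqrt{u_2})$. Let $\sigma_i$ change the sign of $\sqrt{u_i}$ only, and let $\tau$ extend $\sigma_1$. The space
$$\{\,y\in A\mid yf=\sigma_2(f)y\ \text{ for all } f\in F\,\}$$
is nonzero by Skolem–Noether, and it is $\tau$-stable. Choose $y\ne0$ in it with $\tau(y)=\pm y$. Then $z=y^2$ commutes with $F$ and is fixed by $\tau$ and by conjugation with $y$. If $z\notin F$, we are done. Otherwise $z\in K$, so $y$ and $\sqrt{u_2}$ generate a quaternion subalgebra. Its centralizer has exponent $2$ and degree at least $4$, hence contains a biquadratic field. We adjoin $\sqrt{u_2}$ to that field. ∎

## 3. Ideals stable under divided differences

Let $V$ be a finite dimensional $\mathbb F_2$-vector space and $S=\bigoplus S_t$ its symmetric algebra. Given nonzero $\ell\in V$ and $\lambda\in V^*$ with $\lambda(\ell)=0$, consider the transvection $s(w)=w+\lambda(w)\ell$ and the operator
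$$\partial_{\ell,\lambda}(f)=\frac{f+s(f)}{\ell},\qquad f\in S .$$
It satisfies
$$\partial(fg)=\partial(f)\,g+s(f)\,\partial(g).\tag{1}$$
An ideal stable under $\partial$ is stable under $s=1+\ell\partial$.

Every $f\in\mathbb F_2[y_1,\dots,y_M]$ has a unique expression $f=\sum_Ty_Tf_T^2$, where $T\subset\{1,\dots,M\}$ and $y_T=\prod_{i\in T}y_i$. For an ideal $I$, let $I^{1/2}$ be the ideal $\{f\mid f^2\in I\}$. If $I$ is stable under all partial derivatives, then descending induction on $T$ gives
$$f\in I\iff f_T\in I^{1/2}\ \text{ for all }T.\tag{2}$$

From now on, $M\ge1$ and $d=2^M$.

**Lemma 3.1.** *Let $J$ be a proper homogeneous ideal of $P=\mathbb F_2[y_1,\dots,y_M]$ which is stable under all $\partial_{\ell,\lambda}$. Then $y^{d-2}\notin J$ for every linear form $y\ne0$, and $P_{(M-1)(d-1)}\not\subset J$.*

*Proof.* We use induction on $M$, the case $M=1$ being trivial. Let $M\ge2$ and $x=y_1$. The transvections permute the nonzero linear forms transitively. If no power of $x$ lies in $J$, there is thus nothing to prove. Otherwise, let $a$ be maximal with $x^a\notin J$. We have $a\ge1$, because some $\partial_{\ell,\lambda}$ maps $x$ to $1$.

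Consider the proper homogeneous ideal $I=(J:x^a)/(x)$ of $P'=P/(x)$. The operators $\partial_{\ell,\lambda}$ with $\lambda(x)=0$ commute with multiplication by $x$, so they act on $P'$ and preserve $I$. Those with $\ell=x$ induce the directional derivatives on $P'$. The others induce all divided differences on $P'$. For the latter, $\partial(f^2)=\ell\,(\partial f)^2$, so $I^{1/2}$ is stable under them by (2). The induction hypothesis therefore applies to $I^{1/2}$.

First, it gives $x^ay_2^{d-4}\notin J$. Choose $\lambda$ with $\lambda(x)=0$ and $\lambda(y_2)=1$. Since $d/2-1$ is odd,
$$x^{a-1}\partial_{x,\lambda}(y_2^{d-2})=x^a\bigl(\partial_{x,\lambda}y_2^{d/2-1}\bigr)^2\equiv x^ay_2^{d-4}\pmod{x^{a+1}}.$$
Hence $y_2^{d-2}\notin J$. This proves the first assertion and shows $a\ge d-2$.

Second, it gives a form $f\notin I^{1/2}$ of degree $(M-2)(d/2-1)$. By (2), the form $x^ay_2\cdots y_Mf^2$ is not in $J$. Its degree is at least
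$$(d-2)+(M-1)+(M-2)(d-2)=(M-1)(d-1).\qquad∎$$

Now let $V$ have dimension $2M$ and carry a symplectic form $\omega$. For $v\ne0$, put $\partial_v=\partial_{v,\omega(v,-)}$, and let $s_v$ be the corresponding transvection. We denote a symplectic basis by $x_1,y_1,\dots,x_M,y_M$ and set
$$N(M)=2(M-1)d+2 .$$

**Proposition 3.2.** *Let $J\subset S$ be a proper homogeneous ideal which is stable under all $\partial_v$. Then:*

i) *$S_{N(M)}\not\subset J$.*

ii) *If $M\ge2$, then $y_1^d\notin J$.*

*Proof.* Let $I$ be the image of $J$ in $P=S/(x_1,\dots,x_M)$. The operator $\partial_{x_i}$ induces $\partial/\partial y_i$ on $P$, so (2) applies to $I$.

*Claim. The ideal $I^{1/2}$ is stable under all divided differences on $P$.*

We may assume $M\ge2$. In a suitable basis, a given transvection of $P_1$ exchanges $y_1$ and $y_2$ and fixes the other $y_i$. This basis lifts to part of a symplectic basis of $V$ whose $x_i$ span the same subspace as before. Put
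$$z_1=y_1,\quad z_2=y_1+x_1,\quad z_3=y_2+x_1,\quad z_4=y_2+x_1+x_2 .$$
Then $\omega(z_i,z_j)=1$ for $i\ne j$. So $s_{z_i+z_j}$ exchanges $z_i$ and $z_j$, and it fixes the other two $z$'s as well as $x_3,y_3,\dots,x_M,y_M$. Thus $J$ is stable under the classical divided differences of the symmetric group $\mathfrak S_4$.

The Schubert polynomials $\sigma_w$, $w\in\mathfrak S_4$, form a basis of $S$ over $S^{\mathfrak S_4}$. They satisfy $\partial_w\sigma_{w'}=\delta_{w,w'}$ whenever $w'$ is not longer than $w$. By descending induction on the length, all coefficients of an element of $J$ in this basis lie in $J$. Hence $J$ is generated by $\mathfrak S_4$-invariants.

The polynomial $\prod(t+z_i)$ maps to $(t+y_1)^2(t+y_2)^2$ in $P[t]$. So $I$ is generated by elements of
$$\mathbb F_2[(y_1+y_2)^2,(y_1y_2)^2,y_3,\dots,y_M].$$
By (2), it is generated by squares $g_i^2$ of polynomials which are symmetric in $y_1,y_2$. If $f^2=\sum h_ig_i^2$, then $f=\sum(h_i)_\emptyset\, g_i$. So the $g_i$ generate $I^{1/2}$, and the claim follows from (1).

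We apply Lemma 3.1 to $I^{1/2}$. It gives $y_1^{2d-4}\notin I$, which implies ii). It also gives a form $f\notin I^{1/2}$ of degree $(M-1)(d-1)$. By (2), the form $y_1\cdots y_Mf^2$ is not in $I$. Its degree is $N(M)-M$.

Finally, put $J_i=J+(x_1,\dots,x_i)$. The operator $\partial_{y_i}$ preserves $J_{i-1}$, and
$$\partial_{y_i}(gx_i)=\partial_{y_i}(g)\,x_i+s_{y_i}(g).$$
Therefore $S_{t+1}\subset J_{i-1}$ implies $S_t\subset J_i$. If $S_{N(M)}\subset J$, we obtain $P_{N(M)-M}\subset I$, a contradiction. ∎

## 4. Families of presentations of a Brauer class

We keep the symplectic space $V$ of dimension $2M$. A *presentation* of $\alpha\in H^2(K)$ is a homomorphism $\rho\colon V\to H^1(K)$ such that
$$\alpha=\sum_{i=1}^M\bigl(\rho(x_i),\rho(y_i)\bigr).$$
The sum does not depend on the symplectic basis, since $\sum x_i\wedge y_i\in\bigwedge^2V$ does not. The elements $\rho(v)$, $v\ne0$, are the *slots* of $\rho$.

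Any $v\neq0$ can be taken as $x_1$. So, for every slot $u$, we can write
$$\alpha=(u,c)+\alpha'\quad\text{with }\operatorname{len}(\alpha')<M.\tag{3}$$
In particular, $\operatorname{len}(\alpha)<M$ if some slot is a square.

In 4.1–4.3, the field $K$ is 2-special and $\alpha\in H^2(K)$ has length exactly $M$.

**Definition 4.1.** A *family* consists of a smooth projective connected $K$-variety $Y$, a dense open subset $Y^0$, and a homomorphism $\rho\colon V\to H^1_{\text{ét}}(Y^0,\mu_2)$, such that the following holds for every point $p\in Y$, closed or not.

i) If $p\in Y^0$, then $\rho(p)$ is a presentation of $\alpha_{K(p)}$.

ii) If $p\notin Y^0$, then $\operatorname{len}(\alpha_{K(p)})<M$.

By ii), the closed points of $Y\setminus Y^0$ have even degree. So the degree $\mathrm{CH}_0(Y^0)\to\mathbb F_2$ is well defined. Composing $\rho$ with $H^1(Y^0,\mu_2)\to\operatorname{Pic}Y^0$ gives a ring homomorphism $S\to\mathrm{CH}^*(Y^0)/2$. Taking degrees, we get a linear form
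$$\varphi_Y\colon S\to\mathbb F_2,$$
defined to be zero on $S_t$ for $t\ne\dim Y$. The pullback of a family along a birational morphism of smooth projective varieties is a family with the same form. Put
$$J=\{\,f\in S\mid\varphi_Y(fg)=0\text{ for all families }Y\text{ and all }g\in S\,\}.$$

**Lemma 4.2.** *The ideal $J$ is homogeneous, proper, and stable under all $\partial_v$.*

*Proof.* It is clearly homogeneous. A presentation of $\alpha$ is a family over $\operatorname{Spec}K$, so $1\notin J$.

Given a family $Y$ and $v\ne0$, we construct a family $Y'$ with $\varphi_{Y'}=\varphi_Y\circ\partial_v$. The class $\rho(v)$ is represented by a line bundle $L$ on $Y^0$ with a nondegenerate quadratic form $b$. Extend $L$ to $Y$, and let $\pi\colon Y'=\mathbb P(\mathcal O\oplus L)\to Y$.

Over $Y^0$, restrict the quadratic form $(s,t)\mapsto s^2-b(t)$ to the tautological line bundle. Let $Y'^0\subset\pi^{-1}(Y^0)$ be the locus where this restriction is nonzero. It defines a class $\nu\in H^1(Y'^0,\mu_2)$, and we set
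$$\rho'(w)=\pi^*\rho(w)+\omega(v,w)\,\nu .$$

At a point of $Y'^0$, the Brauer classes presented by $\rho'$ and $\pi^*\rho$ differ by $(\rho(v),\nu)$. This is zero, because $\nu$ is a norm from the quadratic algebra defined by $\rho(v)$. At a point of $\pi^{-1}(Y^0)\setminus Y'^0$, the slot $\rho(v)$ is a square. Over $Y\setminus Y^0$, the length has already dropped. So $Y'$ is a family.

Modulo $2$, the class $h=c_1(\mathcal O(1))$ satisfies $h^2=h\,c_1(L)$. In $S[h]/(h^2+hv)$, the substitution $w\mapsto w+\omega(v,w)h$ sends $f$ to $f+h\,\partial_vf$, as one checks by setting $h=0$ and $h=v$. Pushing forward along $\pi$ gives $\varphi_{Y'}(f)=\varphi_Y(\partial_vf)$.

For $f\in J$ and $g\in S$, formula (1) now yields
$$\varphi_Y(g\,\partial_vf)=\varphi_{Y'}\bigl(s_v(g)f\bigr)+\varphi_Y\bigl(\partial_v(s_vg)\,f\bigr)=0.\qquad∎$$

**Proposition 4.3.** *Let $B$ and $C$ be central simple $K$-algebras with $[C]=[B]+\alpha$. Assume that $r=\deg C$ satisfies*
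$$0\le r\,(d\deg B-r)<N(M).$$
*Then $\alpha$ has a presentation with a slot $u$ such that the quadratic extension $K(\sqrt u)$ embeds in $C$.*

*Proof.* The tensor products of Pauli matrices form a basis $(\epsilon_v)_{v\in V}$ of $\operatorname{Mat}_d(\mathbb C)$ with
$$\epsilon_v^2=1,\qquad \epsilon_v\epsilon_w=(-1)^{\omega(v,w)}\epsilon_w\epsilon_v\in\mathbb C^*\epsilon_{v+w}.$$
The group $E=\operatorname{Hom}(V,\mu_2)$ acts on this algebra by $\chi\cdot\epsilon_v=\chi(v)\epsilon_v$. A presentation $\rho$ defines an $E$-torsor. The twisted algebra $D_\rho$ has Brauer class $\alpha$ and a basis $(e_v)$ with $e_v^2=\rho(v)$ modulo squares. The nontrivial elements of $E$ act on $D_\rho$ as the conjugations by the $e_v$, $v\ne0$.

Let $\Gamma$ be the variety of right ideals of reduced dimension $r$ in $B\otimes\operatorname{Mat}_d(K)$. It is a twisted Grassmannian of dimension $r(d\deg B-r)$ with an action of $E$ ([KMRT], §1.C). Let $Z\subset\Gamma$ be the open subset on which $E$ acts freely.

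Suppose that the proposition is false. We show that $\varphi_Y=0$ for every family with $\dim Y>\dim\Gamma$. Then $S_{N(M)}\subset J$, contradicting Lemma 4.2 and Proposition 3.2.

Let $T\to Y^0$ be the $E$-torsor of such a family. The fiber of $(T\times\Gamma)/E\to Y^0$ at $p$ is the variety of right ideals of reduced dimension $r$ in $B\otimes D_{\rho(p)}$. This algebra is Brauer equivalent to $C_{K(p)}$, so its index divides $r$. Hence the generic fiber has a rational point. After a birational modification of $Y$, this point extends to a section over $Y^0$, that is, to an equivariant morphism $T\to\Gamma$. Let $Y^1\subset Y^0$ be the open subset over which $T$ maps into $Z$.

We claim that $Y(K)\subset Y^1$. Otherwise, there are a point $p\in Y^0(K)$ and a right ideal $I\subset B\otimes D_{\rho(p)}$ of reduced dimension $r$ which is fixed by a nontrivial element of $E$. This means $e_vI=I$ for some $v\ne0$. Left multiplication then embeds the field $K(e_v)$ in
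$$\operatorname{End}_{B\otimes D_{\rho(p)}}(I)\cong C,$$
contrary to our supposition.

Thus all closed points of $Y\setminus Y^1$ have even degree, and $\varphi_Y$ can be computed in $\mathrm{CH}_0(Y^1)$. Over $Y^1$, the torsor $T$ is pulled back from $Z\to Z/E$. So the image of $S_{\dim Y}$ in $\mathrm{CH}_0(Y^1)/2$ is pulled back from $\mathrm{CH}^{\dim Y}(Z/E)/2$, which is zero for dimension reasons. ∎

**Theorem 4.4.** *Let $A$ be a central simple algebra of even degree $q$ and exponent dividing $2$ over a 2-special field. Then $\operatorname{len}[A]\le q/2$.*

Over an arbitrary field containing $\mathbb C$, the same bound therefore holds after a finite extension of odd degree.

*Proof.* We may assume $M=\operatorname{len}[A]\ge1$. Take $B=A$ and $C=K$ in Proposition 4.3. No quadratic extension embeds in $K$, so
$$dq-1\ge 2(M-1)d+2.$$
Hence $q>2(M-1)$. ∎

By passing to Laurent series, we can prescribe some of the slots.

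**Corollary 4.5.** *In the situation of Theorem 4.4, suppose that $A$ contains a field $F=K(\sqrt{u_1},\dots,\sqrt{u_r})$ of degree $2^r$ over its center $K$. Then there are $c_i\in K^*$ and $\alpha'\in H^2(K)$ with*
$$[A]=\sum_{i=1}^r(u_i,c_i)+\alpha',\qquad\operatorname{len}(\alpha')\le q/2-r .$$

*Proof.* Put $K_0=K$ and $K_i=\bigcup_{j\text{ odd}}K_{i-1}((t_i^{1/j}))$. These fields are 2-special. The ring $H^*(K_r)$ is a free $H^*(K)$-module on the squarefree monomials in the classes $(t_i)$.

The class $\beta=[A]+\sum(u_i,t_i)$ agrees with $[A]$ over $FK_r$, where its index divides $q/2^r$. So its index over $K_r$ divides $q$. By Theorem 4.4, it has a presentation $\rho$ with $M=q/2$. Write
$$\rho(w)=\rho_0(w)+\sum_i\omega(v_i,w)\,(t_i)$$
with $\rho_0\colon V\to H^1(K)$ and $v_i\in V$. If $\alpha_0$ is the class presented by $\rho_0$, then
$$\beta=\alpha_0+\sum_i\bigl(\rho_0(v_i),t_i\bigr)+\sum_{i<j}\omega(v_i,v_j)\,(t_i,t_j).$$
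Comparing coefficients gives $\alpha_0=[A]$, $\rho_0(v_i)=u_i$ and $\omega(v_i,v_j)=0$. The $v_i$ are linearly independent, because the $u_i$ are independent in $H^1(K)$. So there is a symplectic basis with $x_i=v_i$ for $i\le r$, and $\rho_0$ gives the required expression. ∎

The last result of this section uses Rost's degree formula, which we recall from [LM], §4.4. For a smooth projective connected variety $D$ of dimension $d-1=2^M-1$, let $s(D)$ be the degree of the sum of the $(d-1)$-st powers of the Chern roots of $T_D$. This number is even. If $f\colon D\to D'$ is a morphism between two such varieties and all closed points of $D'$ have even degree, then
$$s(D)\equiv\deg(f)\,s(D')\pmod4.\tag{4}$$

**Proposition 4.6.** *Let $K$ be any field, and let $\alpha\in H^2(K)$ have length $M\ge2$. Let $\xi\in H^j(K)$ with $1\le j\le M$. If $\xi$ vanishes over every extension of $K$ over which $\alpha$ has length less than $M$, then $\xi=0$.*

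*Proof.* Suppose $\xi\ne0$. By [OVV], Theorem 2.10, and the Milnor conjecture [Vo], every nonzero class in $H^j(K)$ becomes a nonzero symbol over some field extension. So we may assume that $\xi$ is a nonzero symbol and that $K$ is 2-special. The length of $\alpha$ is still $M$. Let $Q$ be the Pfister quadric of $\xi$. It has dimension $2^j-2<d-1$, and it has a point over an extension exactly when $\xi$ vanishes there.

By Lemma 4.2 and Proposition 3.2, ii), there are a family $Y$ and a monomial $g$ with $\varphi_Y(y_1^dg)=1$. Every class in $\operatorname{Pic}(Y)/2$ has a very ample representative. We intersect $Y$ with general divisors representing the factors of $g$ and pass to a suitable component. This gives a family, again called $Y$, with
$$\dim Y=d,\qquad\varphi_Y(y_1^d)=1.$$

After blowing up, $Y\setminus Y^0$ is a divisor with smooth components. The line bundle of $\rho(y_1)$ has trivial square on $Y^0$. It therefore has an extension to $Y$ whose class $h$ satisfies $2h=D_1+\dots+D_l$, with distinct components $D_i$ of $Y\setminus Y^0$.

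Let $\sigma$ be the sum of the $(d-1)$-st powers of the Chern roots of $T_Y$. Every smooth divisor $H\subset Y$ satisfies
$$s(H)=\deg(H\sigma)-\deg(H^d).$$
Taking $H$ very ample and congruent to $h$ modulo $2$, we see that $\deg(h\sigma)$ is odd.

Next, expand $(D_1+\dots+D_l)^d=(2h)^d$. The mixed terms have even coefficients, as $d$ is a power of $2$. They also have even degree, being supported on $Y\setminus Y^0$. So $\sum\deg(D_i^d)\equiv0\pmod4$, and
$$\sum_is(D_i)=2\deg(h\sigma)-\sum_i\deg(D_i^d)\equiv2\pmod4 .$$
Thus $s(D)\equiv2\pmod 4$ for some $D=D_i$.

By Definition 4.1, ii), $\xi$ vanishes over $K(D)$. Hence there is a birational morphism $\widetilde D\to D$ from a smooth projective variety which maps to $Q$. By (4), $s(\widetilde D)\equiv2\pmod4$. On the other hand, $\widetilde D$ has a morphism of degree $0$ to $Q\times\mathbb P^{d+1-2^j}$, constant in the second factor. So (4) gives $s(\widetilde D)\equiv0\pmod4$, a contradiction. ∎

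## 5. The moduli space of 't Hooft instanton bundles and its zero-cycles

Let $\overline{\mathrm{HI}}$ be a smooth projective variety birational to $\mathrm{HI}(n,k)$.

**Theorem 5.1.** *Let $n\ge1$ and $k\ge3$, and let $2^e$ be the largest power of $2$ dividing $n$ and $k$. Let $K$ be any field containing $\mathbb C$.*

i) *If $e\le4$, then any two points of $\overline{\mathrm{HI}}(K)$ become R-equivalent over a finite extension of odd degree, and $\deg\colon\mathrm{CH}_0(\overline{\mathrm{HI}}_K)\to\mathbb Z$ is an isomorphism.*

ii) *If $e\ge5$, then the kernel of this degree map is killed by $2^{e-4}$, and $H^j_{\rm nr}(\overline{\mathrm{HI}},\mathbb Q/\mathbb Z)=0$ for $1\le j\le e+1$.*

**Corollary 5.2.** *Let $n\ge1$ and $k\ge3$.*

i) *If $\gcd(n,k)\not\equiv0\bmod32$, then $\overline{\mathrm{HI}}$ has an integral Chow decomposition of the diagonal, and its unramified cohomology vanishes in all positive degrees.*

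ii) *For all $n$ and $k$, we have $H^j_{\rm nr}(\overline{\mathrm{HI}},\mathbb Q/\mathbb Z)=0$ for $1\le j\le6$.*

*Proof.* The assertions in i) are standard consequences of universal $\mathrm{CH}_0$-triviality ([ACP], §1). Part ii) follows from i) for $e\le4$ and from Theorem 5.1, ii), for $e\ge5$. ∎

The theorem rests on the following proposition, in which we use the notation of Section 2.

**Proposition 5.3.** *Let $K$ be 2-special. If the index of $\alpha\in H^2(K)$ divides both $m$ and $16$, then $R(\alpha)=R(0)$.*

*Proof.* We may assume that $\alpha$ has index $q\ge2$. By Lemma 2.3, its division algebra contains a field $F=K(\sqrt{u_1},\dots,\sqrt{u_r})$ of degree $2^r=\min(q,8)$. Write $\alpha=\sum(u_i,c_i)+\alpha'$ as in Corollary 4.5.

Every class $\alpha+\sum(u_i,c_i')$ agrees with $\alpha$ over $F$. So its index divides $q/2$ over each $K(\sqrt{u_i})$, and it divides $q$ over $K$. Applying Proposition 2.2, ii), $r$ times gives $R(\alpha)=R(\alpha')$.

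For $q=2,4,8,16$, the length of $\alpha'$ is at most $0,0,1,5$, respectively. Since $q$ divides $2^e$, Proposition 2.2, iii), finishes the proof unless $q=16$ and $\operatorname{len}(\alpha')=5$.

In that case, let $C$ be the algebra of degree $16$ with class $\alpha'$. We have
$$16\cdot(2^5-16)=256<258=N(5).$$
By Proposition 4.3 with $B=K$, some presentation of $\alpha'$ has a slot $u$ with $K(\sqrt u)\subset C$. Thus the index of $\alpha'$ over $K(\sqrt u)$ divides $8$. By (3), $\alpha'=(u,c)+\alpha''$ with $\operatorname{len}(\alpha'')\le4\le e$. Proposition 2.2, ii) and iii), gives $R(\alpha')=R(\alpha'')=R(0)$. ∎

*Proof of Theorem 5.1.* The groups $\mathrm{CH}_0$ and $H^j_{\rm nr}$ and the set of R-equivalence classes are stable birational invariants of smooth projective varieties; for the last, see [CS], Proposition 10. By Theorem 2.1, we may replace $\overline{\mathrm{HI}}$ by $X$. Fix $p_0\in X^0(\mathbb C)$. Its class is $0$.

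*R-equivalence.* Let $e\le4$. It suffices to show that every $p\in X(K)$ is R-equivalent to $p_0$ when $K$ is 2-special. For $p\in X^0(K)$, this is Proposition 5.3. In general, $p$ is the specialization of a point of $X^0(K((t)))$, as $X$ is smooth. By Proposition 5.3, that point is R-equivalent to $p_0$ over $K((t^{1/j}))$ for some odd $j$. Specialization on a smooth projective variety preserves R-equivalence [Ko], so $p$ is R-equivalent to $p_0$.

*Zero-cycles.* Let $e$ be arbitrary, and put $b=2^{\max(0,e-4)}$. For a field $L$ and $p\in X^0(L)$, consider $z=[p]-[p_0]\in\mathrm{CH}_0(X_L)$. The class of $p$ is split by an extension of degree dividing $m$. So $mz=0$, by Proposition 2.2, i), and push-forward.

Over the 2-special closure of $L$, there is an extension of degree dividing $b$ which lowers the index of this class to a divisor of $16$. By Proposition 5.3, $bz$ vanishes over the 2-special closure. So it is killed by an odd integer, and hence $bz=0$.

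By the moving lemma, the zero-cycles of degree zero on $X_K$ are generated, up to rational equivalence, by push-forwards of such cycles $z$ from finite extensions $L/K$. This proves both assertions about $\mathrm{CH}_0$.

*Unramified cohomology.* Let $e\ge5$ and $1\le j\le e+1$. An unramified class can be evaluated at any field-valued point of $X$, and evaluation respects rational equivalence. The value at $p_0$ is zero, and the value at the generic point is the class itself. So $H^j_{\rm nr}(X,\mathbb Q/\mathbb Z)$ is killed by $b$. By the Milnor conjecture, its $2$-torsion subgroup is $H^j_{\rm nr}(X,\mathbb Z/2)$. It remains to show that the latter group vanishes.

Suppose that it contains a class $\xi\neq0$. By Proposition 2.2, i), the value of $\xi$ at a point of $X^0(L)$ depends only on the class $\alpha$ of the point. Call this value $\xi(\alpha)\in H^j(L)$. Among all pairs $(L,\alpha)$ with $\xi(\alpha)\ne0$, choose one for which $M=\operatorname{len}(\alpha)$ is minimal. Proposition 2.2, iii), shows that $M\ge e+1\ge j$. By minimality, $\xi(\alpha)$ vanishes over every extension of $L$ over which the length of $\alpha$ drops. Proposition 4.6 gives $\xi(\alpha)=0$, a contradiction. ∎

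**Remark 5.4.** The proof applies equally to $\operatorname{Sym}_{2^e}^2/\mathrm{PO}_{2^e}$ and to every generically free linear quotient of $\mathrm{GL}_{2^e}/\mu_2$. The argument for Proposition 5.3 does not extend to index $32$. Already for length $6$, the Grassmannian has dimension $1024$, whereas $N(6)=642$.
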